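\documentclass[prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\zm}{z_\text{max}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{\Large Quarkonium Poles and a Sharp Continuity Bound for Semileptonic $B_{(s)}\rightarrow D^{(*)}_{(s)}$ Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The form factors for $B\to D^{(*)}$ and $B_s\to D_s^{(*)}$ have the same $B_c$ poles but different thresholds. This mismatch gives a calculable $SU(3)$ breaking that survives in the heavy-quark limit. Here, the remaining breaking is bounded at every recoil by an optimal inequality. If the form factors have no zeros in the cut plane, unitarity fixes their ratio from its two endpoint values to $1.3\%$ for $f_0$ and $1.9\%$ for $f_+$, where the usual dispersive bound allows about $4\%$ and $25\%$. If strange pairs are also produced no more readily than non-strange pairs of the same velocity, these errors fall below $0.2\%$. The same two assumptions show, with no input at nonzero recoil, that the strange form factor falls faster, by between $1\%$ and $12\%$ for $f_0$. In the heavy-quark limit they give $0\le\rho_s^2-\rho^2\le\varepsilon\bar r/2\simeq0.24$ for the Isgur--Wise slopes, where $\varepsilon$ is the strange mass shift and $\bar r$ is the string-breaking distance.
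\end{abstract}

\maketitle

\section{\normalsize Introduction}

Hadrons that differ only in the flavor of a spectator quark are expected to have similar form factors when their masses are similar. This expectation is used whenever $B$ and $B_s$ data are combined, for instance to extract production fractions~\cite{Bolognani}. Its accuracy depends on the observable. The decay constants $f_{B_s}$ and $f_B$ differ by about $20\%$~\cite{Bazavov}, while the form factors for $B_s\to D_s$ and $B\to D$ agree within lattice errors of a few percent~\cite{Bailey,McLean}.

How far can the two semileptonic form factors move apart, given the shift $\varepsilon$ in the meson masses? Kobach~\cite{Kobach} addressed this with a scaling argument for the coefficients of the Boyd--Grinstein--Lebed (BGL) expansion~\cite{BGL}. He estimated a difference of order $\zm\,\varepsilon/\Lambda_\text{QCD}\sim1\%$ at all recoils, where $\zm\simeq0.06$ is the range of the conformal variable, and proposed a linear form for the ratio. The estimate comes with no error bound and no sign.

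Later dispersive analyses include both spectator flavors~\cite{Bordone19,Martinelli,Bordone25,Gubernari}. There, unitarity limits a sum of squares, and this limit does not force the two form factors together as $\varepsilon\to0$. Their closeness comes from data or from an assumed power counting. Direct estimates disagree even on the sign. Chiral logarithms favor a flatter strange Isgur--Wise function but leave counterterms undetermined~\cite{JS,BG95}, and QCD sum rules favor a steeper one~\cite{HL}. Bigi, Mannel and Uraltsev suggested $\rho_s^2-\rho^2\approx0.1$ on the basis of heavy-quark sum rules~\cite{BMU}.

This work replaces the scaling estimate with an inequality. Section~\ref{general} states an optimal bound on a ratio of form factors, given its values at any number of points. Section~\ref{decays} applies it to $B_{(s)}\to D_{(s)}^{(*)}$, where the $B_c$ poles supply a term that the argument of Ref.~\cite{Kobach} misses. The inequality needs only the BGL hypotheses. Its numerical consequences use one or both of two further assumptions, which are stated explicitly and are not derived from QCD. The derivations are in the appendices.

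\section{\normalsize Ratios of Form Factors and Continuity}
\label{general}

After a conformal map and the removal of known poles, a ratio of form factors is a meromorphic function $S(z)$ on the unit disc, real on the real axis. Write
\begin{equation}
S(0)=e^{-\alpha},\qquad \Phi(z)\equiv-\ln|S(z)| .
\end{equation}
The extent to which $|S|$ exceeds 1 is measured by its Nevanlinna characteristic,
\begin{equation}
\label{kappa}
\kappa\equiv\lim_{s\to1}\Bigg[\int_0^{2\pi}\frac{d\theta}{2\pi}\ln^+|S(se^{i\theta})|+\sum_{\text{poles }|\zeta|<s}\ln\frac{s}{|\zeta|}\Bigg],
\end{equation}
where $\ln^+x=\max(\ln x,0)$. We take $\kappa$ to be finite. It vanishes exactly when $|S|\le1$ throughout the disc. Let the physical range lie in $[-\zm,\zm]$, and let $S$ have no zeros or poles in $|z|<z_*$, where $\zm<z_*\le1$.

Suppose $S$ is known at $z_0=0$ and at $N\ge0$ further distinct physical points $z_1,\dots,z_N$. Define
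\begin{equation}
\Pi(z)=\prod_{j=1}^N\frac{z-z_j}{1-z_jz},
\end{equation}
let $\Pi_j$ be the same product without its $j$th factor, and set
\begin{equation}
\label{weights}
\lambda_0(z)=\frac{\Pi(z)}{\Pi(0)}\,\frac{1+z^2\,\Pi(0)^2}{1-z^2},\qquad
\lambda_j(z)=\frac{z\,(1-z_j^2)\,\Pi_j(z)}{z_j\,(1-z^2)\,\Pi_j(z_j)}\quad(j\ge1).
\end{equation}
Then, at every physical $z$,
\begin{equation}
\label{main}
\boxed{\;\Big|\Phi(z)-\sum_{j=0}^N\lambda_j(z)\,\Phi(z_j)\Big|\;\le\;C_N\,(\alpha+2\kappa)\,\frac{2|z\,\Pi(z)|}{1-z^2}\;}
\end{equation}
Here $C_N=1$ if $z_*=1$, and otherwise
\begin{equation}
\label{CN}
C_N=\frac{1}{\ln(1/z_*)}\int_{z_*}^1\frac{ds}{s}\,\cosh\left[(N+1)\ln\frac{1-s\,\zm}{s-\zm}\right].
\end{equation}
For $z_*=1$ the bound is optimal: no rule, linear or not, that uses only $\kappa$ and the values $\Phi(z_j)$ has a smaller worst-case error. Both statements are derived in Appendix~\ref{appA}. Distant zeros cost little. For $\zm=0.06$ and $z_*=0.3$, one has $C_0\simeq1.4$ and $C_1\simeq2.9$.

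Eq.~\eqref{main} is a quantitative form of continuity, since its right-hand side vanishes with $\alpha$ and $\kappa$. Its ingredients are classical: the Nevanlinna factorization~\cite{Garnett} and the equioscillating rational functions of Chebyshev and Markov~\cite{KN}. For $N=\kappa=0$ and $z_*=1$ it is Harnack's inequality. Representations through the modulus on the cut, usually with zeros excluded, are familiar for the pion form factor~\cite{Geshkenbein,Leutwyler}. What is new here is their use for a flavor ratio, for which $\alpha$ can be calculated and $\kappa$ can be bounded.

\section{\normalsize Semileptonic $B\rightarrow D^{(*)}$ and $B_s\rightarrow D_s^{(*)}$ Decays}
\label{decays}

Let $f$ be any $B\to D^{(*)}$ form factor of definite spin and parity, and let $f^s$ be its strange partner. We compare them at equal velocity transfer $w=v\cdot v'$, using
\begin{equation}
u=\sqrt{\frac{1+w}{2}},\qquad z=\frac{u-1}{u+1},\qquad
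\R=\frac{1}{R_1}\frac{f^s(w)}{f(w)},\qquad R_1=\frac{f^s(w=1)}{f(w=1)} .
\end{equation}
The range $0\le z\le\zm$ is that of the $B_s$ decay. As in Ref.~\cite{Kobach}, we adopt the BGL hypotheses~\cite{BGL}, which neglect cuts below the pair thresholds:
\begin{equation}
\label{BGL}
F\equiv P\phi f=\sum_na_nz^n,\qquad F_s\equiv P_s\phi_sf^s=\sum_nb_nz^n,\qquad\sum_n(a_n^2+b_n^2)\le1 .
\end{equation}
The outer functions $\phi$ and $\phi_s$ count two spectator flavors and one, respectively. The Blaschke factor for $B_c$ levels of mass $M_i$ is
\begin{equation}
\label{ui}
P=\prod_i\frac{u-u_i}{u+u_i},\qquad u_i^2=\frac{(M_B+M_D)^2-M_i^2}{4M_BM_D},
\end{equation}
with $u_i=0$ for a level above threshold, and with $M_{D^*}$ in place of $M_D$ where appropriate. The strange masses define $P_s$ and $u_i^s$ in the same way, and $u_i\le u_i^s<1$.

Eq.~\eqref{BGL} alone cannot give percent-level agreement. For $f_0$, the inputs of Appendix~\ref{appB} give $F_s(\zm)\simeq0.022$ and $b_1\simeq-0.06$. Changing $b_1$ by $\pm0.1$ leaves the zero-recoil value untouched and adds at most about $0.02$ to the unitarity sum. It changes $f_0^s(q^2=0)$ by $\pm27\%$.

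The two Blaschke factors are also far from equal, because a small shift of the threshold is a large shift for a nearby pole. Their ratio defines the pole term
\begin{equation}
\label{L}
L(z)\equiv\ln\frac{P}{P_s}=2\sum_i\left[\operatorname{artanh}\frac{u_i^s}{u}-\operatorname{artanh}\frac{u_i}{u}\right],\qquad\alpha=L(0).
\end{equation}
For $f_0$, $\alpha=0.50$. With the same flavor counting in both outer functions, this gives $b_0/a_0\simeq0.60$. The relation $a_0/b_0=1\pm\mathcal O(1\%)$ used in Ref.~\cite{Kobach} therefore does not hold.

The function to which Section~\ref{general} applies is
\begin{equation}
\label{S}
S=\R\,e^{-L}=\frac{1}{R_1}\frac{\phi}{\phi_s}\frac{F_s}{F},\qquad\Phi=L-\ln\R .
\end{equation}
On the cut $|S|=|\R|$, which compares the amplitudes for creating a strange pair and a non-strange pair at the same relative velocity. Appendix~\ref{appB} shows that unitarity bounds $\kappa$:
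\begin{equation}
\label{kbound}
\kappa\le\ln\frac{Q}{|a_0|},\qquad Q=\max\left(1,\ \sup_{|z|<1}\left|\frac{\phi}{R_1\phi_s}\right|\right).
\end{equation}
This gives $\kappa\le3.2$ for $f_0$ and $\kappa\le4.8$ for $f_+$. Eq.~\eqref{main} thus holds for every form factor obeying Eq.~\eqref{BGL}, with $z_*$ the distance to the nearest zero or pole of $S$, provided that this exceeds $\zm$.

The two further assumptions are the following.
\begin{itemize}
\item[(Z)] $F$ and $F_s$ have no zeros in the disc, apart from common ones. Then $z_*=1$.
\item[(S)] Strange pair production is suppressed, in the sense that $\kappa=0$. Given (Z) and at most power-like behavior at isolated points of the cut, this says that $|\R|\le1$ on the cut.
\end{itemize}
Under (Z) and the same regularity, Jensen's formula says that the geometric mean of $|\R|^2$ over the circle equals $e^{-2\alpha}$, which is $0.37$ for $f_0$. Suppression on average is therefore required by the $B_c$ spectrum, and (S) asks that it hold pointwise. There is support for this near threshold, where the lattice amplitudes for string breaking into static strange and light mesons are $18.3$ and $35.0$~MeV~\cite{Bulava}. Resonances may violate (S) locally, so $\kappa$ is kept in the general formulas.

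First take $N=0$, so that nothing is known away from zero recoil. Under (Z), Eq.~\eqref{main} becomes
\begin{equation}
\label{N0}
L-\alpha u-\kappa\left(u-\frac1u\right)\;\le\;\ln\R\;\le\;L-\frac{\alpha}{u}+\kappa\left(u-\frac1u\right),
\end{equation}
where $u-1/u\le0.243$. If (S) also holds, Appendix~\ref{appB} shows that $\R\le1$ and that $\R$ decreases monotonically over the semileptonic range. The slope difference $\Delta\rho^2\equiv-d\ln\R/dw|_{w=1}$ then obeys
\begin{equation}
\label{slope}
\delta_0\le\Delta\rho^2\le\delta_0+\frac\alpha2,\qquad\delta_0=\sum_i\int_{u_i}^{u_i^s}\frac{p^2\,dp}{(1-p^2)^2}\ge0 .
\end{equation}
These limits, listed in Table~\ref{tab}, depend only on hadron masses.

\begin{table}[t]
\begin{tabular}{c|l|c|c|c|c|c|c}
 & $B_c$ levels (GeV) & $\zm$ & $\alpha$ & $L(\zm)$ & $\R(\zm)$ & $\Delta\rho^2$ & Error in Eq.~\eqref{N1}\\ \hline
$f_0$ & 6.716, 7.121 & 0.0604 & 0.504 & 0.438 & $[0.88,0.99]$ & $[0.02,0.28]$ & $0.09\%$\\
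$f_+$ & 6.329, 6.920, 7.020, 7.280 & 0.0604 & 0.833 & 0.721 & $[0.80,0.98]$ & $[0.05,0.47]$ & $0.15\%$\\
$A_0$ & 6.275, 6.872, 7.250 & 0.0525 & 0.586 & 0.512 & $[0.87,0.98]$ & $[0.05,0.34]$ & $0.08\%$
\end{tabular}
\caption{The pole term and, in the last three columns, the bounds under (Z) and (S). The masses of the $B$, $D$, $D^*$ are taken as $5.280$, $1.870$, $2.010$~GeV, and those of their strange partners as $5.367$, $1.968$, $2.112$~GeV. The $0^+$ and $1^-$ levels are from Ref.~\cite{BigiGambino}. The first two $0^-$ levels are measured and the third is from Ref.~\cite{BGS}. Most of the levels are theoretical values: moving the second $0^+$ level within $\pm50$~MeV moves $\alpha$ between $0.43$ and $0.67$. Assumption (Z) is least secure for $f_+$, where the weakly coupled D-wave level at $7.020$~GeV may be accompanied by a zero.}
\label{tab}
\end{table}

Existing results can be compared with the first row. The lattice gives $f_0^s=0.917(15)$ at zero recoil and $0.666(12)$ at $q^2=0$, where $w=1.547$~\cite{McLean,Martinelli}. The quadratic BGL fit of Ref.~\cite{BigiGambino} gives $f_0=0.906$ and $0.679$ at the same two values of $w$. Hence $\R(\zm)=0.97(3)$, with correlations ignored, which lies inside the predicted interval. The $B\to D$ form factor falls by a further $2\%$ before it reaches $q^2=0$. At the central values, the close agreement at equal $q^2$ is thus partly a cancellation between a steeper strange form factor and its shorter range in $w$.

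Next take $N=1$ and $z_1=\zm$. Eq.~\eqref{main} gives a form for the ratio with one free shape parameter and a guaranteed error:
\begin{equation}
\label{N1}
\Big|\ln\R(z)-L(z)+\alpha\lambda_0(z)-\lambda_1(z)\big[\ln\R(\zm)-L(\zm)\big]\Big|\le\frac{C_1(\alpha+2\kappa)\,\zm^2}{2(1-\zm^2)^2}.
\end{equation}
For $B_{(s)}\to D_{(s)}$ the right-hand side is $0.184\%\times C_1(\alpha+2\kappa)$. This takes the place of the linear form in Ref.~\cite{Kobach}, whose remainder was not controlled.

Under (Z) alone, Eq.~\eqref{kbound} limits this error to $1.3\%$ for $f_0$ and $1.9\%$ for $f_+$. By comparison, Eq.~\eqref{BGL} with the same two endpoint values leaves a relative freedom of about $\zm^2/(4F_s)$ at the middle of the range, even if $f$ is known exactly. That is about $4\%$ for $f_0$ and $25\%$ for $f_+$, and it is the band of the dispersive matrix method for these inputs, since the two methods are equivalent~\cite{Gubernari}. The gain arises because the error now grows only logarithmically with the inverse of the small leading BGL coefficient. Under (Z) and (S) the error is below $0.2\%$. The one-parameter form of Caprini, Lellouch and Neubert, which adds heavy-quark relations between channels, is accurate to about $2\%$~\cite{CLN}.

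The pole term does not disappear for heavy quarks. Each pole moves less, but there are more of them. Let $\bar\Lambda$ and $\bar\Lambda_s=\bar\Lambda+\varepsilon$ be the energies of the light degrees of freedom. Suppose the $B_c$ levels are those of a confining potential $V$, and let $r(E)$ solve $V(r)=E$. Appendix~\ref{appC} shows that, as $m_b,m_c\to\infty$,
\begin{equation}
\label{HQ}
L\to\frac{\varepsilon\bar r}{u},\qquad\bar r\equiv\frac{1}{2\varepsilon}\int_{2\bar\Lambda}^{2\bar\Lambda_s}r(E)\,dE .
\end{equation}
The length $\bar r$ lies between the distances at which the string breaks into non-strange and strange mesons. Eq.~\eqref{HQ} is singular at $w=-1$. The role of quarkonium poles in heavy-meson form factors, and an essential singularity at this point, were noted in Refs.~\cite{JM,FLW,OV}. The strength of its flavor dependence has not, to our knowledge, been given before.

In this limit $\R\to\xi_s/\xi$, the ratio of Isgur--Wise functions. Under (Z) and (S), Eq.~\eqref{N0} gives
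\begin{equation}
\label{IW}
\boxed{\;\exp\left[-\frac{\varepsilon\bar r\,(w-1)}{\sqrt{2(w+1)}}\right]\le\frac{\xi_s(w)}{\xi(w)}\le1,\qquad0\le\rho_s^2-\rho^2\le\frac{\varepsilon\bar r}{2}\;}
\end{equation}
For nonzero $\kappa$, each limit on the slope difference moves outward by $\kappa/2$. The static lattice calculation of Ref.~\cite{Bulava} finds $\varepsilon=74(3)$~MeV and breaking distances of $1.21$ and $1.34$~fm. Then $\varepsilon\bar r\simeq0.48$, close to the finite-mass value of $\alpha$ for $f_0$, and $\rho_s^2-\rho^2\le0.24$. For comparison, the global fit of Ref.~\cite{Bordone19} has the $68\%$ ranges $[0.98,1.30]$ for $\rho^2$ and $[0.86,1.38]$ for $\rho_s^2$. If the suppression on the cut is independent of velocity, $S$ is constant and $\rho_s^2-\rho^2=\varepsilon\bar r/4\simeq0.12$, near the estimate of Ref.~\cite{BMU}.

Finally, Eq.~\eqref{main} can be applied at equal $q^2$, where neither the $B_c$ spectrum nor the neglect of subthreshold cuts is needed. Map the $q^2$ plane, cut from the lowest threshold $(M_{B_c}+M_\pi)^2$, onto the disc, with $q_0^2=6.25$~GeV$^2$ sent to the origin. The semileptonic range then has $|z|\le0.0413$. Let $R_s=f^s(q^2)/f(q^2)$ and take $S=R_s(q^2)/R_s(q_0^2)$. The common poles cancel and $\alpha=0$. If $S$ has no zeros or poles and $\kappa$ is finite, then $\eta\equiv2\kappa$ is the mean of $\big|\ln|S|\big|$ as the cut is approached, and
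\begin{equation}
\label{q2}
\left|\ln\frac{R_s(q^2)}{R_s(q_0^2)}\right|\le\frac{2|z|}{1-z^2}\,\eta\le0.083\,\eta .
\end{equation}
A mean breaking of $10\%$--$50\%$ on the cut thus permits at most $0.8\%$--$4\%$ in the decay. This is the sense in which the estimate of Ref.~\cite{Kobach} holds. Its continuity assumption should be placed on the timelike ratio, and the optimal coefficient is then the one in Eq.~\eqref{q2}.

\section{\normalsize Summary}

At equal velocity transfer, the logarithm of the ratio of $B_s\to D_s^{(*)}$ and $B\to D^{(*)}$ form factors is the sum of a pole term, fixed by the $B_c$ spectrum, and a remainder bounded by Eq.~\eqref{main}. The pole term is about $0.5$ at zero recoil for $f_0$, and it tends to $\varepsilon\bar r/u$ for heavy quarks.

If the form factors have no zeros, unitarity determines the ratio for $f_0$ and $f_+$ to better than $2\%$ from its endpoint values. If strange pair production is also suppressed, the accuracy is better than $0.2\%$, the sign of the breaking is fixed, and its size is bounded by hadron masses alone. In the heavy-quark limit this bound is linear in $\varepsilon$, with a coefficient set by the string-breaking distance.

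Assumptions (Z) and (S) remain unproved, and the equal-$w$ results share the BGL neglect of subthreshold cuts. Agreement to $1\%$ without any input at nonzero recoil has not been established here. Because the bound is optimal, it cannot follow from these assumptions. A correlated lattice calculation of the two slopes, accurate to a few hundredths, would test Eq.~\eqref{slope}, and a violation would exclude at least one of its hypotheses.

\appendix

\section{Derivation of the bound on $\Phi$}
\label{appA}

Define
\begin{equation}
K(v,z)=\frac{v\,(1-z^2)}{(v-z)(1-zv)}=K(1/v,z),\qquad g_\zeta(z)=\ln\left|\frac{1-\bar\zeta z}{z-\zeta}\right| .
\end{equation}
Note that $K(v,0)=1$. For real $z$, $K(e^{i\theta},z)$ is the Poisson kernel.

We use the canonical factorization of a meromorphic function with finite characteristic~\cite{Garnett}. It states that there is a finite signed measure $\nu=\nu^+-\nu^-$ on the circle such that, for real $z$,
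\begin{equation}
\label{rep}
\Phi(z)=\int K(e^{i\theta},z)\,d\nu(\theta)+\sum_\text{zeros}g_\zeta(z)-\sum_\text{poles}g_\zeta(z),
\end{equation}
where both sums converge. The total mass $\|\nu^-\|$ is the limit of the first term in Eq.~\eqref{kappa}. Hence $\kappa=\|\nu^-\|+\sum_\text{poles}\ln(1/|\zeta|)$. Setting $z=0$ in Eq.~\eqref{rep} and adding $2\kappa$ gives
\begin{equation}
\label{mass}
\|\nu^+\|+\|\nu^-\|+\sum_\text{zeros, poles}\ln\frac1{|\zeta|}=\alpha+2\kappa .
\end{equation}
Zeros and poles can be written with the same kernel. For $\zeta=|\zeta|e^{i\theta}$ and real $|z|<|\zeta|$,
\begin{equation}
\label{green}
g_\zeta(z)=\text{Re}\int_{|\zeta|}^1\frac{ds}{s}\,K(se^{i\theta},z).
\end{equation}
Both sides vanish at $|\zeta|=1$, and both have derivative $-\text{Re}\,K(\zeta,z)$ with respect to $\ln|\zeta|$.

Now fix a physical $z$ different from all the $z_j$; at the $z_j$, Eq.~\eqref{main} is trivial. Let
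\begin{equation}
b(v)=\Pi(v)\,\frac{v-z}{1-zv},\qquad T(v)=\frac12\left[b(v)+\frac1{b(v)}\right].
\end{equation}
Since $b(1/v)=1/b(v)$, $T$ is invariant under $v\to1/v$. The following identity holds:
\begin{equation}
\label{identity}
K(v,z)-\sum_{j=0}^N\lambda_j(z)K(v,z_j)=\frac{2z\,\Pi(z)}{1-z^2}\,T(v).
\end{equation}
To see this, note that both sides are rational, invariant under $v\to1/v$, and finite at $v=0$. Their only poles in the closed disc are simple ones at $z$ and $z_1,\dots,z_N$. At $v=z$ both residues equal $z$. At $v=z_j$ the left residue is $-\lambda_jz_j$, and the right residue is
\begin{equation}
\frac{z\,\Pi(z)}{1-z^2}\,\frac{(1-z_j^2)(1-zz_j)}{\Pi_j(z_j)(z_j-z)}=-\frac{z\,(1-z_j^2)\,\Pi_j(z)}{(1-z^2)\,\Pi_j(z_j)} .
\end{equation}
These agree by Eq.~\eqref{weights}. The two sides therefore differ by a constant. At $v=0$ the left side is $-\lambda_0$ and $b(0)=-z\Pi(0)$, so Eq.~\eqref{weights} makes that constant zero.

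Insert Eq.~\eqref{identity} into Eqs.~\eqref{rep} and~\eqref{green}. The left-hand side of Eq.~\eqref{main} is then at most
\begin{equation}
\label{est}
\frac{2|z\Pi(z)|}{1-z^2}\left[\int|T(e^{i\theta})|\,d|\nu|+\sum_\text{zeros, poles}\int_{|\zeta|}^1\frac{ds}{s}\,|T(s\zeta/|\zeta|)|\right].
\end{equation}
On the circle $|b|=1$, so $|T|\le1$. For $|v|=s>\zm$, each of the $N+1$ factors of $b$ has modulus between $(s-\zm)/(1-s\zm)$ and 1. Thus $|T|$ is at most the hyperbolic cosine in Eq.~\eqref{CN}. That function decreases with $s$, so its average over $[|\zeta|,1]$ with weight $ds/s$ is at most $C_N$ whenever $|\zeta|\ge z_*$. Since $C_N\ge1$, the bracket in Eq.~\eqref{est} is at most $C_N$ times Eq.~\eqref{mass}. This proves Eq.~\eqref{main}.

For optimality, note that the phase of $b(e^{i\theta})$ increases from $0$ to $(N+1)\pi$ on $[0,\pi]$. There are therefore points $\theta_0<\dots<\theta_{N+1}$ at which $T=(-1)^k$. Any nonzero real combination of the $N+1$ functions $K(e^{i\theta},z_j)$ is a polynomial of degree at most $N$ in $\cos\theta$, divided by a positive function. These functions thus form a Chebyshev system on $[0,\pi]$, and they are annihilated by a measure on the $\theta_k$ with alternating signs~\cite{KN}.

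Because $K(v,0)=1$, the two parts of this measure have equal mass. Normalize them to probability measures $\mu_\pm$, supported where $T=\pm1$, and symmetrize under $\theta\to-\theta$. The choices
\begin{equation}
\nu=(\alpha+\kappa)\mu_+-\kappa\mu_-,\qquad\nu=(\alpha+\kappa)\mu_--\kappa\mu_+
\end{equation}
define two functions $S$ without zeros or poles. They have the same $\kappa$ and the same values at every $z_j$. By Eq.~\eqref{identity}, their values of $\Phi(z)$ differ by twice the right-hand side of Eq.~\eqref{main}. Any rule must miss one of them by at least that right-hand side.

\section{Derivation for $\R$}
\label{appB}

By Eq.~\eqref{S}, $|S|\le Q|F_s/F|$, so
\begin{equation}
\ln^+|S|\le\ln Q+\tfrac12\ln\left(|F|^2+|F_s|^2\right)-\ln|F| .
\end{equation}
Average this over $|z|=s$. By concavity of the logarithm and Eq.~\eqref{BGL}, the second term has a nonpositive average. By Jensen's formula, the average of $\ln|F|$ is $\ln|a_0|+\sum\ln(s/|\zeta|)$, summed over the zeros of $F$ in $|\zeta|<s$. Every pole of $S$ is such a zero. Adding the sum over poles in Eq.~\eqref{kappa} therefore gives Eq.~\eqref{kbound}.

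For the numerical values, let $x=M_D/M_B$ and $G=(1+x)(1-z)+2\sqrt x\,(1+z)$. The outer functions are~\cite{BGL,Martinelli}
\begin{equation}
\phi_0=x(1-x^2)\sqrt{\frac{8n}{\pi\chi_0}}\,\frac{(1-z^2)\sqrt{1-z}}{G^4},\qquad
\phi_+=\frac{16x^2}{M_B}\sqrt{\frac{2n}{3\pi\chi_+}}\,\frac{(1+z)^2\sqrt{1-z}}{G^5},
\end{equation}
with $n=2$. The strange ones have $n=1$ and the strange masses. We use $\chi_0=7.58\times10^{-3}$ and $\chi_+=5.84\times10^{-4}$~GeV$^{-2}$~\cite{Martinelli}. The zero-recoil inputs are $f_0=0.906$ and $f_+=1.20$~\cite{BigiGambino}, and $f_0^s=0.917$ and $f_+^s=1.209$~\cite{McLean,Martinelli}.

The ratio $\phi/\phi_s$ is a constant times a power of a real M\"obius function, so its modulus takes its extreme values at $z=\pm1$. One finds $(a_0,b_0,Q)=(0.062,\,0.026,\,1.46)$ for $f_0$ and $(0.0127,\,0.0039,\,1.45)$ for $f_+$. In both cases $|R_1\phi_s/\phi|<1$, so $\kappa=0$ implies $|F_s|\le|F|$. The extremal functions of Appendix~\ref{appA} with $\kappa=0$ therefore respect Eq.~\eqref{BGL} whenever $\sum a_n^2\le1/2$.

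For $N=0$, one has $\lambda_0=(u+1/u)/2$ and $2z/(1-z^2)=(u-1/u)/2$, which gives Eq.~\eqref{N0}. For $N=1$ and $z_1=\zm$, the inequality $z(\zm-z)\le\zm^2/4$ gives Eq.~\eqref{N1}.

Now assume (Z) and (S). Then $\nu\ge0$, its mass is $\alpha$, and the sums in Eq.~\eqref{rep} are absent. With $c=\cos^2(\theta/2)$,
\begin{equation}
K(e^{i\theta},z)=\frac{u}{c+(1-c)u^2},\qquad L=2\sum_i\int_{u_i}^{u_i^s}\frac{u\,dp}{u^2-p^2}.
\end{equation}
Writing $u\ln\R=(uL-\alpha)-\int(uK-1)\,d\nu$, we obtain
\begin{equation}
\label{positive}
\ln\R=-\frac{u^2-1}{u}\left[\int\frac{c\,d\nu}{c+(1-c)u^2}+2\sum_i\int_{u_i}^{u_i^s}\frac{p^2\,dp}{(1-p^2)(u^2-p^2)}\right].
\end{equation}
The bracket is nonnegative, so $\R\le1$ for all $w\ge1$. Near zero recoil $(u^2-1)/u\simeq(w-1)/2$, and $0\le\int c\,d\nu\le\alpha$. This proves Eq.~\eqref{slope}.

Eq.~\eqref{positive} also shows that $-\ln\R$ is a positive superposition of the function $u-1/u$ and the functions $(u^2-1)/[u(u^2+y)]$ with $y\ge-\max_i(u_i^s)^2$. The latter increase with $u$ whenever
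\begin{equation}
\frac{2u^2}{u^2-1}>1+\frac{2u^2}{u^2+y}.
\end{equation}
For the channels in Table~\ref{tab}, $u\le1.13$ and $u_i^s\le0.61$. The left side then exceeds $9$ and the right side is below $4.2$. Hence $\R$ decreases over the whole semileptonic range.

\section{Derivation of the pole term in the $M\rightarrow\infty$ limit}
\label{appC}

It suffices to consider $f_0$, which has a single tower of poles and whose ratio $\R$ tends to $\xi_s/\xi$. Let $\mu=m_bm_c/(m_b+m_c)\to\infty$ at fixed $m_c/m_b$. Take $M_i=m_b+m_c+E_i$, where the $E_i$ are the eigenvalues of
\begin{equation}
H=-\frac1{2\mu}\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{2\mu r^2}+V(r)
\end{equation}
at fixed $\ell$. We assume that $V$ is continuous and strictly increasing on $[0,\infty)$, with $V(0)<2\bar\Lambda$ and $V\to\infty$. Continuity at the origin regulates the Coulomb term, and the result does not depend on how this is done. As in Eq.~\eqref{BGL}, levels below the relevant threshold are treated as stable.

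Let $\mathcal N(E)$ count the eigenvalues below $E$. Weyl's law~\cite{RS} states that
\begin{equation}
\label{weyl}
\frac{\mathcal N(E)}{\sqrt{2\mu}}\to\frac1\pi\int_0^\infty\big(E-V(r)\big)_+^{1/2}\,dr .
\end{equation}
The centrifugal term does not affect this limit. It is nonnegative, which gives the upper bound. It vanishes uniformly on $r\ge\delta$ for any $\delta>0$, which gives the lower bound by Dirichlet bracketing.

Since $M_B+M_D=m_b+m_c+2\bar\Lambda+\mathcal O(1/\mu)$, Eq.~\eqref{ui} gives $u_i=[(2\bar\Lambda-E_i)_+/2\mu]^{1/2}+\mathcal O(1/\mu)$. Only $\mathcal O(\mu^{1/2})$ levels contribute, and each has $u_i=\mathcal O(\mu^{-1/2})$. For $u\ge1$, therefore,
\begin{equation}
-\ln P=\frac2u\sum_iu_i+o(1),\qquad
\sum_iu_i=\frac12\int_{V(0)}^{2\bar\Lambda}\frac{\mathcal N(E)}{\sqrt{2\mu}}\,\frac{dE}{\sqrt{2\bar\Lambda-E}}+o(1).
\end{equation}
Because $\mathcal N(E)\le\mathcal N(2\bar\Lambda)$, dominated convergence allows Eq.~\eqref{weyl} to be used under the integral:
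\begin{equation}
\sum_iu_i\to\frac1{2\pi}\int_0^{r(2\bar\Lambda)}dr\int_{V(r)}^{2\bar\Lambda}dE\,\sqrt{\frac{E-V(r)}{2\bar\Lambda-E}}=\frac14\int_0^\infty\big(2\bar\Lambda-V(r)\big)_+dr .
\end{equation}
The same holds for $P_s$, with $\bar\Lambda_s$ in place of $\bar\Lambda$. Subtracting,
\begin{equation}
L\to\frac1{2u}\int_0^\infty\Big[(2\bar\Lambda_s-V)_+-(2\bar\Lambda-V)_+\Big]dr=\frac1{2u}\int_{2\bar\Lambda}^{2\bar\Lambda_s}r(E)\,dE ,
\end{equation}
which is Eq.~\eqref{HQ}. In the limit, Eq.~\eqref{N0} becomes
\begin{equation}
-(\varepsilon\bar r+\kappa)\left(u-\frac1u\right)\le\ln\frac{\xi_s}{\xi}\le\kappa\left(u-\frac1u\right),
\end{equation}
where $\kappa$ now denotes its upper limit as $\mu\to\infty$. Since $u-1/u=(w-1)/\sqrt{2(w+1)}$, setting $\kappa=0$ gives the first part of Eq.~\eqref{IW}. Dividing by $w-1$ and letting $w\to1$ gives the second.

\end{document}
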